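\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\tA}{\widetilde{\mathbb A}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Sp}{\mathrm{Sp}(2g,\Z)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Fukaya-Floer ring of $\Sigma\times S^1$]{The Fukaya-Floer ring of
$\Sigma\times S^1$ in closed form and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

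\begin{document}

\begin{abstract}
Let $\Sigma$ be a closed surface of genus $g\geq1$. Mu\~noz presented the
Fukaya-Floer ring $HFF^*(\Sigma\times S^1,S^1)$ by a recursion containing unknown
power series. We determine this ring completely, by a recursion with explicit
elliptic coefficients. We also determine its pairing, by proving a closed formula
for the Donaldson invariants of $\Sigma\times\CP^1$ in the chamber where $\Sigma$
is small.

\noindent There are three applications.\\
$\bullet$ We prove Mu\~noz's conjecture on the eigenvalues of the ring and find
all its local factors.\\
$\bullet$ We identify every factor but the central one with a
Seiberg-Witten-Floer ring.\\
$\bullet$ We obtain the modular form of the Donaldson series of every
four-manifold with $b^+>1$, with no condition on $b_1$ and no simple type
hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the Donaldson invariants
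\[
 D^w_X:\A(X)=\mathrm{Sym}^*(H_0(X)\oplus H_2(X))\otimes\Lambda^*H_1(X)\to\C
\]
of a general four-manifold comes from relations attached to embedded surfaces,
beginning with the work of Kronheimer and Mrowka \cite{KM}. For a surface $\Sigma$
of genus $g\geq1$ with $\Sigma^2=0$ and $w\cdot\Sigma$ odd, such relations are
supplied by the Fukaya-Floer ring $HFF^*_g=HFF^*(\Sigma\times S^1,S^1)$. This is
a $\C[[t]]$-algebra generated by $\alpha=2\Sigma$, $\beta=-4x$ and a symplectic
basis $\psi_1,\dots,\psi_{2g}$ of $H_1(\Sigma)$, where $x$ is the class of a
point. We put $\Gamma=\sum_{i=1}^g\psi_i\psi_{i+g}$ and $\gamma=-2\Gamma$.

Mu\~noz computed the Floer ring $HF^*_g=HFF^*_g/(t)$ in \cite{M1}. In
\cite[Theorem 5.3]{M2} he showed that the relations of $HFF^*_g$ obey a recursion
with six unknown series $f_{ij}\in t\C[[t]][\alpha,\beta,\gamma]$ at each step,
possibly depending on $g$. He found the eigenvalues of $(\alpha,\beta,\gamma)$ on
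the submodule coming from four-manifolds with $b^+>1$, and conjectured that there
are no others \cite[Remark 5.14]{M2}. Further partial descriptions appear in
\cite{M3,M4}. The pairing of the ring is given by the Donaldson invariants of
$\Sigma\times\CP^1$, which Morgan and Szab\'o computed for $g=1$ \cite{MS}. For
general $g$, Lozano and Mari\~no \cite{LM} obtained a modular expression for these
invariants, and from it the conjectured eigenvalues, by the physical method of the
$u$-plane integral.

We determine both the ring and the pairing. Let $y=y(t)=t+\cdots$ be the solution of
\[
 y'^2=1+\tfrac14\beta y^2+y^4,\qquad\text{and put}\quad \chi=-\int_0^ty^2 .
\]
Define $\zeta_k\in\C[\alpha,\beta,\gamma][[t]]$ by $\zeta_0=1$ and
\begin{equation}\label{eq:rec}
\begin{split}
 \zeta_{k+1}={}&\bigl(\alpha+2\chi+(-1)^k(4k+2)y\bigr)\zeta_k\\
 &+k^2\bigl(\beta+8y^2+(-1)^k8y'\bigr)\zeta_{k-1}+2k(k-1)\gamma\,\zeta_{k-2}.
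\end{split}
\end{equation}
With $\Lambda^k_0$ the primitive part of $\Lambda^kH_1(\Sigma)$, Theorem
\ref{thm:ring} says that
\[
 HFF^*_g=\bigoplus_{k=0}^{g}\Lambda_0^k\otimes
 \C[\alpha,\beta,\gamma][[t]]/(\zeta_{g-k},\zeta_{g-k+1},\zeta_{g-k+2}).
\]
It follows from Theorem \ref{thm:pairing}, which expresses the pairing as a single
residue of the blow-up functions of Fintushel and Stern. We have not compared this
residue term by term with the expression of \cite{LM}.

The proof starts from the known case $t=0$. Floer's exact triangle relates
$\Sigma\times S^1$ to the circle bundle of Euler number $-1$ over $\Sigma$, as in
the Heegaard Floer computation of \cite{JM}. To avoid reducible connections we
take a connected sum with an auxiliary three-manifold, as one does with $T^3$ in
framed instanton homology (see \cite{Sc}). We use a product of large genus in
place of $T^3$, so as to retain the action of $x$. The triangle and the blow-up
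formula then give a quadratic identity between the pairings at $t$ and at $0$.
Our residue satisfies the same identity by the Weierstrass three-term relation.
Finally, the identity in large genus determines the pairing in genus $g$.

The first application is the eigenvalue conjecture, together with the exact order
of nilpotency of $\beta^2-64$ on each local factor. On the whole ring this order
is $g$, whereas on $HF^*_g$ it is $2\lceil g/2\rceil-1$ by Chen and Scaduto
\cite{CS}. The second is a ring isomorphism between the non-central factors and
the Seiberg-Witten-Floer rings computed by Mu\~noz and Wang \cite{MW}, a
correspondence anticipated in \cite{M3}. The third extends the modular expression
for the Donaldson series, proved in \cite{M4} for $b_1=0$, to arbitrary $b_1$; the
physical prediction in that case is due to Mari\~no and Moore \cite{MM}. Our
results do not decide whether all four-manifolds with $b^+>1$ are of simple type.

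Section \ref{sec:review} collects the gauge theory that we use, and Section
\ref{sec:blow} the properties of the blow-up functions. Section \ref{sec:res}
studies the residue. The main theorems are proved in Section \ref{sec:main} and
the applications in Section \ref{sec:app}.

\section{Review of Floer and Fukaya-Floer homology}\label{sec:review}

\subsection{Conventions}
Coefficients are complex. We describe $U(2)$-bundles by cycles dual to their first
Chern classes. A closed oriented three-manifold with a bundle is \emph{admissible}
if each component contains a surface on which the bundle has odd degree. We write
$I(Y)$ for its Floer homology, relatively graded by $\Z/8$. For a loop
$\delta\subset Y$, the Fukaya-Floer homology $I(Y,\delta)$ is the homology of a
complex $CF(Y)[[t]]$ which reduces to the Floer complex modulo $t$. A cobordism
with a bundle, a class $a$ in its algebra $\A$, and a $2$-cycle $C$ bounding the
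loops induce a $\C[[t]]$-linear map, by inserting $ae^{tC}$. These maps compose
under gluing and reduce to the usual ones at $t=0$. See \cite{Fu1,BD} and
\cite[\S3]{M2}. Orientation choices change them by signs independent of $t$.

\subsection{The three-manifold $\Sigma\times S^1$}\label{ss:known}
Put $\Lambda=\Lambda^*H_1(\Sigma)$, $\A=\Lambda[x,\Sigma]$ and
$\tA=\A[\e]/(\e^2-1)$. We give $\Sigma,\psi_i,x,t$ the degrees $2,3,4,-2$. Let
$\varsigma$ be the automorphism of $\tA[[t]]$ which multiplies degree $d$ of
$\A[[t]]$ by $e^{\pi id/4}$ and sends $\e$ to $-\e$.

Let $F$ be the class of $\mathrm{pt}\times\CP^1$ in $\Sigma\times\CP^1$. The
invariants of this manifold are always taken for metrics with a long neck along
$Y_0=\Sigma\times S^1$, that is, in the chamber of period points near the ray of
$\Sigma$. Define a $\C[[t]]$-linear form on $\tA[[t]]$ by
\[
 D_t(a_0+\e a_1)=D^F_{\Sigma\times\CP^1}(a_0e^{tF})
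 +D^{F+\Sigma}_{\Sigma\times\CP^1}(a_1e^{tF}).
\]
It is invariant under $\Sp$. Give $Y_0$ the bundle $S^1$, and put $M=I(Y_0,S^1)$
and $M_0=I(Y_0)$. Let $A=\Sigma\times D^2$ and $C_0=\mathrm{pt}\times D^2$. The
relative invariants of $A$ define
\[
 \phi_t:\tA[[t]]\to M,\qquad
 \phi_t(a_0+\e a_1)=\phi^{C_0}(A,a_0e^{tC_0})+\phi^{C_0+\Sigma}(A,a_1e^{tC_0}).
\]
We use the following facts from \cite{M1} and \cite[\S\S4, 5.1, 5.2]{M2}.
\begin{enumerate}
\item[(a)] $M$ is a free $\C[[t]]$-module of finite rank with $M/tM=M_0$. The map
$\phi_t$ is onto, and its kernel is the radical of the pairing $D_t(ab)$. Thus $M$
is a ring and $D_t$ is a form on it. The ring $HFF^*_g$ is $M/(\e-1)$, with
pairing $D_t((1+\e)ab)$. (The references treat the factor $\e=1$. The factor
$\e=-1$ is its image under $\varsigma$.)
\item[(b)] $HF^*_g=\bigoplus_k\Lambda^k_0\otimes\C[\alpha,\beta,\gamma]/J_{g-k}$,
where $J_r$ is generated by the values of $\zeta_r,\zeta_{r+1},\zeta_{r+2}$ at
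$t=0$. The $k$th summand is spanned by $\Lambda_0^k\,\alpha^a\beta^b\gamma^c$ with
$a+b+c<g-k$. The element $x^2-4$ is nilpotent in $M_0$.
\item[(c)] $D^F$ is supported in the degrees $6g-6+8n$ and $D^{F+\Sigma}$ in the
degrees $6g-2+8n$, $n\geq0$. In degree $6g-6$ one integrates over the moduli space
of odd stable bundles on $\Sigma$, so $D_0(\Gamma^{g-1})=\pm g!$ by \cite{Th}.
We fix the homology orientation for which $D_0(\Gamma^{g-1})=-g!$.
\end{enumerate}

\subsection{Blow-ups and surgeries}\label{ss:surg}
Let $B(s),S(s)\in\C[x][[s]]$ be the blow-up functions, recalled in Section
\ref{sec:blow}. We use two standard formulas. Their proofs are local, and apply
both to closed manifolds with a long admissible neck and to cobordisms with
admissible ends.

The \emph{blow-up formula} \cite{FS} (see \cite{GZ} for $b^+=1$ and
\cite[\S5]{BS} for cobordisms) says that if $\hat X=X\#\overline{\CP}{}^2$ has
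exceptional sphere $E$, then
\[
 D^w_{\hat X}(ae^{sE})=D^w_X(aB(s)),\qquad
 D^{w+E}_{\hat X}(ae^{sE})=D^w_X(aS(s)).
\]
The \emph{surgery formula} (\cite[Theorem 7.16]{Do}, see also \cite{DLVW}) says
that if $X'$ is obtained from $X$ by surgery on a loop $\psi$, then
$D^w_{X'}(a)=c\,D^w_X(\psi a)$ for $a$ and $w$ supported away from the loop, with
$c\neq0$ independent of $a$.

The disc bundle $N_n$ of Euler number $n$ over $\Sigma$ is obtained from
$N_\infty=\natural^{2g}(S^1\times D^3)$ by attaching a $2$-handle along a fixed
knot with framing $n$. Put $Y_n=\partial N_n$, with the trivial bundle for
$n=-1,\infty$. For any connected admissible $Z$, Floer's triangle
\cite[Theorem 2.1]{Sc} gives an exact sequence
\begin{equation}\label{eq:triangle}
 I(Y_\infty\#Z)\xrightarrow{W'}I(Y_{-1}\#Z)\xrightarrow{W}I(Y_0\#Z)
 \xrightarrow{W''}I(Y_\infty\#Z),
\end{equation}
whose maps are induced by $2$-handle cobordisms. Leaving out $Z$, these are as
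follows.
\begin{itemize}
\item $N_\infty\cup W'=N_{-1}$, and $W'$ carries the trivial bundle.
\item $N_{-1}\cup W$ is the blow-up of $A$ at $\Sigma\cap C_0$. The zero section
of $N_{-1}$ is $\Sigma'=\Sigma-E$. The cocore of $W$ is $C=C_0-E$, and $W$ carries
the bundle $C$.
\item $W''\cup\overline N_\infty$ is a second copy of $A$, with the bundle given
by its disc $C_0'$. The union $E'=C\cup C_0'$ is a sphere with $E'^2=-1$ and
$E'\cdot\Sigma=1$.
\end{itemize}
(Floer's bundles are odd on $E$ and $E'$ \cite[\S3]{Sc}. This determines the three
maps up to automorphisms of the groups.)

\begin{lem}\label{lem:handles}
Consider the maps $I(Z)\to I(Y_\infty\#Z)$ induced by
$N_\infty\natural(Z\times[0,1])$ with insertions from $\Lambda$. Their images span
$I(Y_\infty\#Z)$. The corresponding maps of the reversed cobordism have no common
kernel.
\end{lem}

\begin{proof}
By induction it suffices to add one summand $S^1\times S^2$, with loop $\psi$. The
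triangle for an unknot gives $\dim I(S^1\times S^2\#Z)\leq2\dim I(Z)$. Let
$i_1,i_\psi$ be the $1$-handle maps and $p_1,p_\psi$ the $3$-handle maps. By the
surgery formula, $p_1i_\psi$ and $p_\psi i_1$ are non-zero multiples of the
identity. Also $p_\psi i_\psi=0$, since $\psi^2=0$. So
$(p_1,p_\psi)\circ(i_1\oplus i_\psi)$ is invertible, and by the dimension bound
so are both of its factors.
\end{proof}

\subsection{Connected sums}
The $1$-handle cobordism from $Y_0\sqcup Z$ to $Y_0\#Z$ and its reverse give maps
\[
 M\otimes I(Z)\xrightarrow{\iota}I(Y_0\#Z,S^1)\xrightarrow{\pi}M\otimes I(Z).
\]
We use the same letters at $t=0$. Let $x_1,x_2$ be the actions of $x$ on the two
factors.

\begin{prop}\label{prop:sum}
The kernel of $\iota$ is the image of $x_1-x_2$. At $t=0$, the image of $\pi$ is
the kernel of $x_1-x_2$.
\end{prop}

\begin{proof}
Join the two incoming ends by a path which misses the cylinder on the loop $S^1$.
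Cutting down the moduli spaces by $\mu$ of a point moving along this path gives a
$\C[[t]]$-linear chain homotopy $h$ from $\iota x_1$ to $\iota x_2$. This is the
homotopy by which one shows that cobordism maps commute with $\mu$. Hence
$(h,\iota)$ is a chain map from the cone of $x_1-x_2$ to the Fukaya-Floer complex
of $Y_0\#Z$.

Modulo $t$ this map is a quasi-isomorphism. That is Fukaya's connected sum theorem
\cite{Fu2}, in the version for two non-trivial admissible bundles given in
\cite[\S9]{Sc} following \cite[\S7.4]{Do}. (There $\mu(x)$ and $h$ are
represented, up to a non-zero constant, by degrees of holonomy maps; see
\cite[\S7.3]{Do}.) The complexes are free of finite rank over $\C[[t]]$, so
Nakayama's lemma shows that $(h,\iota)$ is itself a quasi-isomorphism. This gives
the first claim. The second is the transpose of the first at $t=0$, with
orientations reversed.
\end{proof}

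\section{The blow-up functions}\label{sec:blow}

\subsection{Periods}
Let $y(s)=s-xs^3/6+\cdots$ solve $y'^2=1-xy^2+y^4$, so that $y''=-xy+2y^3$. The
functions of \cite{FS} are given by
\[
 B(0)=1,\qquad B'/B=\chi=-\int_0^sy^2,\qquad S=yB .
\]
Put $\Delta=S'B-SB'=B^2y'$ and $z=y/y'=SB/\Delta$. Differentiating gives
\begin{equation}\label{eq:Delta}
 (\log\Delta)''=-x-(x^2-4)z^2 .
\end{equation}
If $\deg s=-2$, the terms of $B$ have degrees $0,-8,\dots$ and those of $S$ have
degrees $-2,-10,\dots$.

Identities in $\C[x][[s,t,\dots]]$ may be checked for each complex $x\neq\pm2$.
For such $x$ one has $S=e^{-xs^2/6}\sigma$ and $B=e^{-xs^2/6}\sigma_3$, in terms
of the Weierstrass functions of a lattice $L$ \cite{FS}. Thus translation by an
element of $L$ multiplies $B$ and $S$ by the same exponential factor, up to sign.
For a half-period $\omega$ at which $B$ vanishes, $y(s+\omega)=\pm1/y(s)$. Since
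some element of $L$ changes the sign of $y$, we may choose $\omega$ so that
\begin{equation}\label{eq:swap}
 S(s+\omega)=ce^{\eta s}B(s),\qquad B(s+\omega)=ce^{\eta s}S(s)
\end{equation}
for constants $c,\eta$. Then $\Delta(s+\omega)=-c^2e^{2\eta s}\Delta(s)$. As
$\Delta$ is a theta function of order two for $L$, it has exactly one zero modulo
$L'=L+\Z\omega$, and this zero is simple.

We need the Weierstrass three-term relation in the following form.

\begin{lem}\label{lem:three}
With $u=s_1+s_2+t$,
\begin{multline*}
 S(s_1+t)S(s_2+t)B(u-t-\tau)B(\tau)-S(s_1)S(s_2)B(u-\tau)B(t+\tau)\\
 =S(t)S(u)B(s_1-\tau)B(s_2-\tau).
\end{multline*}
The identity remains true if $B$ and $S$ are exchanged in all the factors
involving $s_1$, or in all those involving $s_2$, or if both exchanges are made in
turn.
\end{lem}

\begin{proof}
As functions of $s_1$, the three terms lie in one two-dimensional space of theta
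functions. The identity holds at $s_1=0$ and $s_1=-t$. For generic parameters
these two evaluations are independent, as the first two terms show. The exchanges
come from translating $s_i$ by $\omega$, which by \eqref{eq:swap} produces the
same factor in each term.
\end{proof}

\subsection{A generating function for the $\zeta_k$}
Define
\[
 K_0(s,v)=\frac{B(s-v)}{S(s)B(v)},\qquad K_1(s,v)=-\frac{S(s-v)}{B(s)B(v)},
 \qquad K=K_0+K_1,
\]
\[
 \varphi_k(s)=z(s)^k\,\frac{B(s)B(s-t)+(-1)^kS(s)S(s-t)}{\Delta(s)B(t)}
 =s^k+\cdots\in\C[x][[s,t]].
\]
Fix $x\ne\pm2$ and small $t$. By the transformation rules above, each $l\in L'$
has a sign $\epsilon_l$ and a constant $\eta_l$ such that
\begin{equation}\label{eq:mult}
\begin{gathered}
 \varphi_k(s+l)=\epsilon_le^{-\eta_lt}\varphi_k(s),\qquad
 K(s+l,v)=\epsilon_le^{-\eta_lv}K(s,v),\\
 (\Delta'/\Delta)(s+l)=(\Delta'/\Delta)(s)+2\eta_l .
\end{gathered}
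\end{equation}
For $r\geq1$ let $\cL_r$ be the space of meromorphic functions $f$ with the
multipliers of $\varphi_0$ such that $\Delta^rf$ is entire. By Riemann-Roch on
$\C/L'$ it has dimension $r$, so $\varphi_0,\dots,\varphi_{r-1}$ is a basis.

\begin{lem}\label{lem:gen}
Put $\Psi(s)=-\frac12\Gamma\int_0^sz^2$. Then
$\displaystyle e^{s\Sigma+\Psi(s)}=\sum_{k\geq0}\frac{\zeta_k}{2^kk!}\varphi_k(s)$.
\end{lem}

\begin{proof}
In this proof $y,y',\chi$ are evaluated at $t$. Put $b_k=x-2y^2+(-1)^k2y'$.
Expansion at $s=0$ gives
\[
 \log(\varphi_k/s^k)=-\bigl(\chi+(-1)^ky\bigr)s+(b_k/2+kx/3)s^2+O(s^3).
\]
The derivative $\varphi_k'$ lies in $\cL_{k+2}$ and vanishes to order at least
$k-1$ at $0$. It is therefore a combination of
$\varphi_{k-1},\varphi_k,\varphi_{k+1}$, and comparing coefficients gives
\[
 \varphi_k'=k\varphi_{k-1}-\bigl(\chi+(-1)^k(2k+1)y\bigr)\varphi_k
 +(k+1)b_k\varphi_{k+1}.
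\]
Write $e^{s\Sigma+\Psi}=\sum c_k\varphi_k$ and differentiate, using
$z^2\varphi_k=\varphi_{k+2}$. We get $c_0=1$ and
\[
 (k+1)c_{k+1}=\bigl(\Sigma+\chi+(-1)^k(2k+1)y\bigr)c_k-kb_{k-1}c_{k-1}
 -\tfrac12\Gamma c_{k-2}.
\]
This is \eqref{eq:rec} for $2^kk!\,c_k$.
\end{proof}

\subsection{Expansion at $x=2$}\label{ss:q}
Let $\vartheta_\pm(u)=\sum_{n\in\Z}(\pm1)^nq^{n(n+1)/2}e^{(2n+1)u}$. The classical
expression of sigma functions by theta functions reads (compare \cite{GZ})
\begin{equation}\label{eq:theta}
 B(s)=e^{-Ts^2/2}\frac{\vartheta_+(\lambda s)}{\vartheta_+(0)},\qquad
 S(s)=e^{-Ts^2/2}\frac{\vartheta_-(\lambda s)}{\vartheta_+(0)} .
\end{equation}
Here the conditions $S'(0)=1$, $B''(0)=0$ and $S'''(0)=-x$ give
\begin{gather*}
 \lambda=\frac{\vartheta_+(0)}{\vartheta_-'(0)}=1+4q+\cdots,\qquad
 T=\lambda^2\frac{\vartheta_+''(0)}{\vartheta_+(0)}=1+16q+\cdots,\\
 x=3T-\lambda^2\frac{\vartheta_-'''(0)}{\vartheta_-'(0)}=2+64q+\cdots .
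\end{gather*}
So $q$ is a local coordinate at $x=2$, and $U=(T-x/2)/(x^2-4)$ lies in $\C[[q]]$.
Kronecker's identity \cite[\S3]{Za}, translated by a half-period, is
\begin{equation}\label{eq:kron}
 \frac{\vartheta_-'(0)\vartheta_+(u-v)}{\vartheta_-(u)\vartheta_+(v)}
 =\coth u-\tanh v-4\sum_{m,n\geq1}(-1)^nq^{mn}\sinh(2mu-2nv).
\end{equation}

\section{A residue functional}\label{sec:res}

For $f\in\Lambda[x,(x^2-4)^{-1}]$, the coefficient of $\Gamma^g/g!$ in $f$ is a
rational function of $x$. Let $\Res f$ be the sum of its residues at $x=\pm2$.
We call $f$ \emph{regular} if $f\in\Lambda[x]$. This holds if and only if
$\Res(af)=0$ for all $a\in\Lambda[x]$. Both notions extend to power series,
coefficient by coefficient.

Consider the nilpotent element
\[
 \tau=\frac{\Gamma}{x^2-4}.
\]
Define a $\Lambda[x][[t]]$-linear map
$\cK_t:\tA[[t]]\to\Lambda[x,(x^2-4)^{-1}][[t]]$ and a form $R_t$ by
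\[
 \cK_t(\e^ie^{s\Sigma})=e^{-sx\tau/2}K_i(s,t+\tau)-K_i(s,t)\quad(i=0,1),
 \qquad R_t=2\Res\circ\,\cK_t .
\]
The subtracted term cancels the pole at $s=0$ and does not contribute to the
residue. The map $\cK_t$ commutes with $\varsigma$ up to a constant factor. Our
aim is to prove that $D_t=R_t$.

\subsection{Relations}

\begin{prop}\label{prop:rel}
The form $a\mapsto R_t((1+\e)a)$ vanishes on the ideal of $\A[[t]]$ generated by
the spaces $\Lambda^k_0\,\zeta_n$ with $n\geq g-k$.
\end{prop}

\begin{proof}
Put $r=g-k$. As $\Gamma^{r+1}\Lambda_0^k=0$, it suffices to show that
$\cK_t((1+\e)e^{u\Sigma}\zeta_n)$ is regular modulo $\Gamma^{r+1}$ for $n\geq r$.
This is clear for $r=0$. For $r\geq1$ write
\[
 \cK_t\bigl((1+\e)e^{u\Sigma}e^{s\Sigma+\Psi(s)}\bigr)
 =f(s)+\bigl(e^{\Psi(-u)}-e^{\Psi(s)}\bigr)K(s+u,t),
\]
where
\[
 f(s)=e^{\Psi(s)-(s+u)x\tau/2}K(s+u,t+\tau)-e^{\Psi(-u)}K(s+u,t).
\]
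The term added to $f$ lies in $\C[x,\Gamma][[s,t,u]]$, so its coefficients with
respect to the $\varphi_n$ are regular.

By \eqref{eq:Delta}, the first exponent in $f$ is
$\frac\tau2(\Delta'(s)/\Delta(s)-ux)$. Fix $x\neq\pm2$ and small $t,u$. By
\eqref{eq:mult}, $f$ has the multipliers of $\varphi_0$. The simple poles of its
two terms at $s=-u$ cancel, and hence so do those at $-u+L'$. Modulo
$\Gamma^{r+1}$, its poles at the zeros of $\Delta$ have order at most $r$. So the
coefficients of $1,\Gamma,\dots,\Gamma^r$ in $f$ lie in $\cL_r$, and involve no
$\varphi_n$ with $n\geq r$. Now apply Lemma \ref{lem:gen}.
\end{proof}

\begin{prop}\label{prop:zero}
$D_0=R_0$.
\end{prop}

\begin{proof}
The residue is the coefficient of $x^{-1}\Gamma^g/g!$, of degree $6g-4$, in the
expansion at $x=\infty$. In that expansion the terms of $\tau$ have degrees
$-2,-10,\dots$. So for $a\in\A$ of degree $d$, the terms of $\cK_0(a)$ have
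degrees $d+2-8n$ and those of $\cK_0(\e a)$ have degrees $d-2-8n$, with $n\geq0$.
Thus the two parts of $R_0$ are supported in the degrees listed in (c), and it
suffices to compare $D_0((1+\e)a)$ with $R_0((1+\e)a)$.

By (b) and Proposition \ref{prop:rel}, both forms factor through $HF^*_g$. Both
vanish below degree $6g-6$, hence on all the spanning monomials of (b) other than
$\gamma^{g-1}$. Finally $\cK_0(1)=-x\tau/2-\chi(\tau)=-x\tau/2+O(\tau^3)$, so
$R_0(\Gamma^{g-1})=-g!$.
\end{proof}

\subsection{A quadratic identity}
Define a $\Lambda[x]$-linear map $\Pi_t:\A\oplus\A\to\tA[[t]]$ by
\[
 \Pi_t(e^{s\Sigma},0)=e^{s\Sigma}S(s+t),\qquad
 \Pi_t(0,e^{s\Sigma})=-\e\,e^{s\Sigma}B(s+t).
\]
Since $S=s+\cdots$ and $B=1+\cdots$, the map $\Pi_0$ is onto $\tA$ and kills
$\Lambda[x]\oplus0$. Let
$P_g=\C[\Sigma,x,\Gamma,\e]/(\e^2-1,\Gamma^{g+1})$ be the $\Sp$-invariant part of
$\tA$, and put
\[
 \cN_g=\{n\in P_g: D_0(an)=0\text{ for all }a\in\Lambda[x]\}.
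\]
By Proposition \ref{prop:zero}, $n\in\cN_g$ if and only if $\cK_0(n)$ is regular.

\begin{prop}\label{prop:quadR}
For $n\in\cN_g$ there is $a\in\A\oplus\A$ with $\Pi_0(a)=n$ such that
\[
 R_t\bigl(e^{t\Sigma}\Pi_t(a)\Pi_t(b)\bigr)
 =R_0\bigl(e^{t\Sigma}\Pi_0(a)\Pi_0(b)\bigr)\qquad\text{for all }b\in\A\oplus\A.
\]
\end{prop}

\begin{proof}
Define a $\Lambda[x]$-linear map $\kappa$ on $\A\oplus\A$ by
\[
 \kappa(e^{s\Sigma},0)=e^{-sx\tau/2}\frac{B(s-\tau)}{B(\tau)},\qquad
 \kappa(0,e^{s\Sigma})=e^{-sx\tau/2}\frac{S(s-\tau)}{B(\tau)} .
\]
Then $\kappa(1,0)=1$, and $\kappa\equiv\cK_0\Pi_0$ modulo regular terms. We claim
that, modulo regular terms,
\[
 \cK_t\bigl(e^{t\Sigma}\Pi_t(a)\Pi_t(b)\bigr)
 -\cK_0\bigl(e^{t\Sigma}\Pi_0(a)\Pi_0(b)\bigr)
 \equiv e^{-tx\tau/2}\frac{S(t)B(\tau)}{B(t+\tau)}\,\kappa(a)\kappa(b).
\]
For $a=(e^{s_1\Sigma},0)$ and $b=(e^{s_2\Sigma},0)$, multiply the identity of
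Lemma \ref{lem:three} by $e^{-ux\tau/2}/S(u)B(\tau)B(t+\tau)$ and subtract its
value at $\tau=0$. The other three cases follow in the same way from the
exchanged identities, with $B(u)$ in place of $S(u)$ in the two mixed cases.

Now choose an invariant $a$ with $\Pi_0(a)=n$. Then $\kappa(a)$ is regular.
Replacing $a$ by $a-(\kappa(a),0)$ makes $\kappa(a)=0$ without changing $\Pi_0(a)$.
\end{proof}

\subsection{Polar parts}
For $r\in\Z$ let $\ev_r:\tA[[t]]\to\Lambda[[q,t]]$ be the substitution
\begin{equation}\label{eq:ev}
 x=x(q),\qquad\Sigma=2r\lambda+Tt+U\Gamma,\qquad\e=(-1)^{r+1},
\end{equation}
and put
\[
 f_r=\bigl(1+q^re^{-2\lambda(t+\tau)}\bigr)^{-1}\in q^{-g}\Lambda[[q,t]] .
\]
Since $\tau$ is $\Gamma/q$ times a unit, $f_r$ has no pole when $|r|\geq g$.

\begin{prop}\label{prop:polar}
For $a\in\tA[[t]]$, the polar part of $\cK_t(a)$ at $x=2$ is that of
$-2\lambda\sum_{|r|<g}\ev_r(a)f_r$.
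\end{prop}

\begin{proof}
Use \eqref{eq:theta} and \eqref{eq:kron}, and sum over $n$. This gives
\begin{multline*}
 e^{-sx\tau/2}K_0(s,t+\tau)\\
 =\lambda e^{s(Tt+U\Gamma)}\Bigl(1+\coth\lambda s-2\sum_{r\leq0}e^{2r\lambda s}f_r
 -2\sum_{r>0}e^{2r\lambda s}(f_r-1)\Bigr).
\end{multline*}
Only the $f_r$ have poles in $q$. For $K_1$, translate $u$ by $\pi i/2$ in
\eqref{eq:kron} and change the overall sign. This replaces $\coth$ by $\tanh$ and
multiplies the $r$th term by $(-1)^{r+1}$.
\end{proof}

The next result says that $\cN_G$ is large when the genus $G$ is large. The first
half of the proof is the usual argument for Hermite's approximation of
exponentials.

\begin{prop}\label{prop:large}
Let $g\geq1$, $k=g+4$ and $G=g+2k$. Every element of $\Gamma^{2k}P_G$ is a sum of
products of two elements of $\cN_G$.
\end{prop}

\begin{proof}
We work in genus $G$ with $t=0$. Put $\mathcal O=\C[[q]][\Gamma]/(\Gamma^{G+1})$.
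We first claim that
\begin{equation}\label{eq:hermite}
 \Gamma^kf_r\in\mathcal O+\mathcal Of_m+\mathcal Of_{-m}
 \qquad(r\in\Z,\ m=1,2,3).
\end{equation}
Put $\xi=-2\lambda\tau$ and $\mathcal O'=\C[[q]][\xi]/(\xi^{G+1})$. Then
$\mathcal O\subset\mathcal O'$ consists of the series $\sum q^dp_d(\xi)$ with
$\deg p_d\leq d$. In particular $q^G\mathcal O'\subset\mathcal O$. All $f_r$ lie
in $\mathcal O'$, and the leading terms of $1-f_m$ and $f_{-m}$ are $q^me^{\xi}$
and $q^me^{-\xi}$. So for $d\geq k$ the right side of \eqref{eq:hermite} contains,
modulo $q^{d+1}\mathcal O'$, every element
\[
 q^d\bigl(p_0(\xi)+p_+(\xi)e^{\xi}+p_-(\xi)e^{-\xi}\bigr),\qquad
 \deg p_0\leq d,\quad\deg p_\pm\leq d-m.
\]
The functions in parentheses are all the solutions of a linear differential
equation with constant coefficients, of order $3d+3-2m\geq3k-3=G+1$. Hence they
have arbitrary expansions modulo $\xi^{G+1}$. By descending induction on $d$, the
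right side of \eqref{eq:hermite} contains $q^k\mathcal O'$. This proves the claim.

Consider the distinct maximal ideals
$\mathfrak m_r=(x-2,\Gamma,\Sigma-2r,\e+(-1)^r)$ and $\varsigma\mathfrak m_r$ of
$P_G$, for $|r|<G$. Let $\mathfrak b$ be the product of their $G$th powers. We
have $\ev_r(\mathfrak m_r)\subset q\mathcal O'$, so $\mathfrak b\subset\cN_G$ by
Proposition \ref{prop:polar} and the symmetry $\varsigma$. We may therefore work
modulo $\mathfrak b^2$. The ring $P_G/\mathfrak b^2$ is a product of local rings;
let $e_r$ be the idempotent belonging to $\mathfrak m_r$. For $p\in P_G$, the
element $\cK_0(pe_r)$ has no pole at $x=-2$, and its polar part at $x=2$ is that
of $-2\lambda\ev_r(p)f_r$.

Given $r$ and $p$, choose distinct $m,m'\in\{1,2,3\}$ different from $|r|$. Each
evaluation maps $P_G$ onto $\mathcal O/q^G$. So by \eqref{eq:hermite} there are
$p_1,\dots,p_4\in P_G$ such that
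\[
 \Gamma^kp\,e_r+p_1e_m+p_2e_{-m}\quad\text{and}\quad
 \Gamma^ke_r+p_3e_{m'}+p_4e_{-m'}
\]
lie in $\cN_G$. Their product is $\Gamma^{2k}p\,e_r$. As $\cN_G$ is
$\varsigma$-invariant, $\Gamma^{2k}p\,\varsigma(e_r)$ is also such a product. Now
sum over all the idempotents.
\end{proof}

\section{Fukaya-Floer homology $HFF^*(\Sigma\times S^1,S^1)$}\label{sec:main}

\subsection{The quadratic identity for Donaldson invariants}

\begin{prop}\label{prop:quadD}
For $n\in\cN_g$ and $j\geq0$ there is $b\in\A\oplus\A$ with $\Pi_0(b)=n$ such that
\[
 D_t\bigl(e^{t\Sigma}\Pi_t(a)\Pi_t(b)\bigr)\equiv
 D_0\bigl(e^{t\Sigma}\Pi_0(a)\Pi_0(b)\bigr)\pmod{t^{j+1}}
 \qquad\text{for all }a\in\A\oplus\A.
\]
\end{prop}

\begin{proof}
We omit $\phi_t$ from the notation. The plan is to construct a lift $m\in M$ of
$n\in M_0$, to compute its pairings, and then to identify it.

\emph{Step 1: the auxiliary manifold.} Choose an odd $N$ so large that
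$\wp(x)=(x^2-4)^N$ maps $M$ into $t^{j+1}M$. Let $Z$ be the product of a surface
of genus $N$ with $S^1$, with the bundle $S^1$, and put $H=I(Z)$. By
\cite[Theorem 1]{CS}, $x^2-4$ has order of nilpotency exactly $N$ on $H$. By the
symmetry $\varsigma$, the minimal polynomial of $x$ on $H$ is then $\wp$. So the
unit $\mathbf1\in H$ generates a copy of the self-injective ring $\C[x]/(\wp)$,
and there is a $\C[x]$-linear map
\[
 \ell:H\to\C[x]/(\wp),\qquad\ell(\mathbf1)=1,
\]
which we take to vanish in odd degrees. Let $\nu(h)\in\C$ be the coefficient of
$x^{2N-1}$ in $\ell(h)$.

\emph{Step 2: relative invariants of $N_{-1}$.} Let
$W_t:I(Y_{-1}\#Z)\to I(Y_0\#Z,S^1)$ be the map of $W$ with the $2$-cycle $C$. Its
reduction $W_0$ is the middle map of \eqref{eq:triangle}. For
$b=(b_0,b_1)\in\A\oplus\A$, let $\Phi(b):H\to I(Y_{-1}\#Z)$ be the sum of two maps
induced by $N_{-1}\natural(Z\times[0,1])$: one inserts $b_0$ with the trivial
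bundle on $N_{-1}$, and the other inserts $b_1$ with the bundle $\Sigma'$. The
variable $\Sigma$ in $b_i$ is read as $\Sigma'$.

On $N_{-1}\cup W$ the two bundles become $C_0-E$ and $C_0+\Sigma-2E$, and
\[
 s\Sigma'+tC=s\Sigma+tC_0-(s+t)E .
\]
Relative invariants in $M$ are detected by gluing on a copy of $A$, so the blow-up
formula applies to them. After fixing the signs of the two summands of $\Phi$, it
gives
\begin{equation}\label{eq:WPhi}
 W_t\Phi(b)h=\iota(\Pi_t(b)\otimes h).
\end{equation}
By \eqref{eq:triangle} and Lemma \ref{lem:handles}, $\ker W_0$ is spanned by the
elements $\Phi(a,0)h$ with $a\in\Lambda$ and $h\in H$.

\emph{Step 3: the lift.} The element
\[
 \rho=\frac{\wp(x_1)-\wp(x_2)}{x_1-x_2}\,(n\otimes\mathbf1)\in M_0\otimes H
\]
is killed by $x_1-x_2$ and satisfies $(1\otimes\nu)\rho=n$. By Proposition
\ref{prop:sum}, $\rho=\pi(v_0)$ for some $v_0\in I(Y_0\#Z)$.

Cap off $W''(v_0)$ by $\overline N_\infty$ with an insertion $a\in\Lambda$. The
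result is, up to sign, $(D_0(a\,\cdot)\otimes1)\rho$, which vanishes because
$n\in\cN_g$. So $W''(v_0)=0$ by Lemma \ref{lem:handles}. By exactness,
$v_0=W_0(v)$ for some $v\in I(Y_{-1}\#Z)$. We take $v_0$ and $v$ homogeneous
modulo $2$, and put
\[
 m=(1\otimes\nu)\,\pi W_t(v)\in M .
\]
Its reduction modulo $t$ is $n$.

\emph{Step 4: the pairings of $m$.} For $a\in\Lambda[x]$, the series
$D_t(\e^iae^{u\Sigma}m)$ is obtained by applying to $v$ the cobordism $W\cup A$
from $Y_{-1}\#Z$ to $Z$, with the insertion $ae^{u\Sigma+tE'}$, and then applying
$\nu$. This cobordism is a blow-up with exceptional sphere $E'$. The class
$\Sigma''=\Sigma+E'$ is orthogonal to $E'$, and
\[
 u\Sigma+tE'=u\Sigma''+(t-u)E' .
\]
Away from $Z$, the bundle is $E'$ for $i=0$ and $\Sigma''$ for $i=1$. By the
blow-up formula there are linear forms $L_0,L_1$ on $\A$, independent of $t$, with
\[
 D_t(ae^{u\Sigma}m)=L_0\bigl(ae^{u\Sigma}S(u-t)\bigr),\qquad
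 D_t(\e ae^{u\Sigma}m)=L_1\bigl(ae^{u\Sigma}B(u-t)\bigr).
\]
Comparing these equations with their reductions modulo $t$ gives
\begin{align*}
 D_t\bigl(ae^{u\Sigma}S(u)m\bigr)&=D_0\bigl(ae^{u\Sigma}S(u-t)n\bigr),\\
 D_t\bigl(\e ae^{u\Sigma}B(u)m\bigr)&=D_0\bigl(\e ae^{u\Sigma}B(u-t)n\bigr).
\end{align*}
With $u=s+t$, this says that
\begin{equation}\label{eq:m}
 D_t\bigl(e^{t\Sigma}\Pi_t(a)m\bigr)=D_0\bigl(e^{t\Sigma}\Pi_0(a)n\bigr)
 \qquad\text{for all }a\in\A\oplus\A .
\end{equation}

\emph{Step 5: identification of $m$.} Let $Z'$ be a second copy of $Z$. For
$Y=Y_{-1}$ or $Y_0$, form a cobordism $\Theta$ from $(Y\#Z)\sqcup Z'$ to
$(Y\#Z')\sqcup Z$ by attaching a $1$-handle which joins $Z'$ to $Y$, and a
$3$-handle which splits off $Z$. These handles are disjoint from that of $W$, so
$\Theta$ commutes with $W_t$ up to sign. For $Y=Y_0$ we may attach the $3$-handle
first, since $Y_0$ is admissible. Then $\Theta$ is $\pi$ followed by $\iota$.
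Hence $v'=\pm(1\otimes\nu)\Theta(v\otimes\mathbf1)\in I(Y_{-1}\#Z')$ satisfies
\[
 W_t(v')=\iota(m\otimes\mathbf1).
\]

Choose $b'$ with $\Pi_0(b')=n$. By \eqref{eq:WPhi}, $v'-\Phi(b')\mathbf1$ lies in
$\ker W_0$. By Step 2 it is a sum $\sum\Phi(a_i,0)h_i$ with $a_i\in\Lambda$.
Applying $W_t$, we find that $\iota$ kills
\[
 (m-\Pi_t(b'))\otimes\mathbf1-\sum\Pi_t(a_i,0)\otimes h_i .
\]
By Proposition \ref{prop:sum} this element is zero in $M\otimes_{\C[x]}H$. Apply
$1\otimes\ell$, and lift each $\ell(h_i)$ to a polynomial $p_i(x)$. We get
\[
 m\equiv\Pi_t(b)\pmod{\wp M},\qquad b=b'+\Bigl(\sum p_ia_i,\,0\Bigr).
\]
Here $\Pi_0(b)=n$ and $\wp M\subset t^{j+1}M$, so \eqref{eq:m} gives the result.
\end{proof}

\subsection{Changing the genus}
A superscript now records the genus.

\begin{lem}\label{lem:genus}
For any polynomial $p$ in $\Sigma,x,\Gamma,\e$,
\[
 R_t^{g+1}(\Gamma p)=(g+1)R^g_t(p),\qquad D_t^{g+1}(\Gamma p)=(g+1)D^g_t(p).
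\]
\end{lem}

\begin{proof}
The first identity is immediate from the definition. Let $\psi,\psi'$ be the last
symplectic pair in genus $g+1$. By symmetry,
$D_t^{g+1}(\Gamma p)=(g+1)D_t^{g+1}(\psi\psi'p)$, and on the right the summand
$\psi\psi'$ of $\Gamma$ may be dropped from $p$.

Surgery on disjoint loops representing $\psi,\psi'$ turns
$\Sigma_{g+1}\times\CP^1$ into $\Sigma_g\times\CP^1$, because the corresponding
$2$-handles cancel two $1$-handles of $\Sigma_{g+1}\times D^3$. The classes
$\Sigma$, $F$ and the other $\psi_i$ are preserved. The surgery can be done away
from the long neck, so the period point stays near the ray of $\Sigma$. By the
surgery formula, the second identity holds for each of the two bundles up to a
constant factor independent of $p$ and $t$. Both factors are $1$, by Proposition
\ref{prop:zero} and the first identity. Indeed neither part of $R_0^g$ is zero:
$R_0^g(\Gamma^{g-1})=-g!$ and $R_0^g(\e x\Gamma^{g-1})=2\,g!$.
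\end{proof}

\subsection{The pairing and the ring}

\begin{thm}\label{thm:pairing}
For every $g\geq1$ we have $D_t=R_t$. That is, for $a\in\Lambda[x]$ and
$\tau=\Gamma/(x^2-4)$,
\begin{align*}
 D^F_{\Sigma\times\CP^1}\bigl(ae^{s\Sigma+tF}\bigr)
 &=2\Res\left[a\,e^{-sx\tau/2}\frac{B(s-t-\tau)}{S(s)B(t+\tau)}\right],\\
 D^{F+\Sigma}_{\Sigma\times\CP^1}\bigl(ae^{s\Sigma+tF}\bigr)
 &=-2\Res\left[a\,e^{-sx\tau/2}\frac{S(s-t-\tau)}{B(s)B(t+\tau)}\right],
\end{align*}
with the chamber and orientation of Section \ref{ss:known}.
\end{thm}

\begin{proof}
We show by induction on $j$ that $D_t\equiv R_t\pmod{t^j}$ in every genus. The case
$j=1$ is Proposition \ref{prop:zero}. Assume it for $j$, and let
$\delta^g:\tA\to\C$ be the coefficient of $t^j$ in $D^g_t-R^g_t$.

Work in any genus $G$, and let $n,n'\in\cN_G$. Choose $a$ for $n$ by Proposition
\ref{prop:quadR}, and $b$ for $n'$ by Proposition \ref{prop:quadD}. Both
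identities apply to the pair $(a,b)$, and their right sides agree since $D_0=R_0$.
Hence
\[
 (D^G_t-R^G_t)\bigl(e^{t\Sigma}\Pi_t(a)\Pi_t(b)\bigr)\equiv0\pmod{t^{j+1}} .
\]
The coefficient of $t^j$ gives $\delta^G(nn')=0$.

Now fix $g$ and take $k$ and $G$ as in Proposition \ref{prop:large}. Then
$\delta^G$ vanishes on $\Gamma^{2k}P_G$. By Lemma \ref{lem:genus}, $\delta^g$
vanishes on $P_g$. Since $\delta^g$ is $\Sp$-invariant, it is zero.
\end{proof}

The ring $HFF^*_g$ is finite over $\C[[t]]$, so it is a module over the $t$-adic
completion $\C[\alpha,\beta,\gamma][[t]]$ of the polynomial ring used in \cite{M2}.

\begin{thm}\label{thm:ring}
Let $\cJ_r=(\zeta_r,\zeta_{r+1},\zeta_{r+2})$, with $\zeta_k$ defined by
\eqref{eq:rec}. For every $g\geq1$,
\[
 HFF^*_g=\bigoplus_{k=0}^g\Lambda^k_0\otimes\C[\alpha,\beta,\gamma][[t]]/\cJ_{g-k}.
\]
In other words, $HFF^*_g$ is the quotient of $\A[[t]]$ by the relations
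$\Lambda^k_0\,\cJ_{g-k}$, $0\leq k\leq g$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:pairing} and Proposition \ref{prop:rel}, these elements lie in
the radical of the pairing. By (a), the right side therefore maps onto $HFF^*_g$.
The map splits because $HFF^*_g$ is free over $\C[[t]]$, and it is an isomorphism
modulo $t$ by (b). So its kernel is divisible by every power of $t$. The right
side is $t$-adically separated, being finite over a complete Noetherian ring, and
the kernel is zero.
\end{proof}

\begin{rem}
At $x=-2$ one has $y=\tan t$ and $\chi=t-\tan t$. For $g=1$ the theorems give
$\alpha=-2t$, $\beta=8$ and $D_t(1+\e)=-1/\cos^2t$.
\end{rem}

\section{Applications}\label{sec:app}

\subsection{Eigenvalues and local factors}
For $|r|<g$ define
\[
 \cH_r=\Lambda[[q,t]]\big/\{a: af_r\in\Lambda[[q,t]]\},
\]
regarded as a quotient of $\tA[[t]]$ through \eqref{eq:ev}. Write $\varsigma\cH_r$
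for the quotient by the image under $\varsigma$ of the same ideal of $\tA[[t]]$.

\begin{thm}\label{thm:local}
We have $M=\prod_{|r|<g}(\cH_r\times\varsigma\cH_r)$ and
\[
 HFF^*_g=\prod_{r\text{ odd}}\cH_r\times\prod_{r\text{ even}}\varsigma\cH_r .
\]
The eigenvalues of $(\alpha,\beta,\gamma)$ on $HFF^*_g$ are exactly
\[
 (4r+2t,\,-8,\,0)\ \text{ for $r$ odd},\qquad
 (4r\sqrt{-1}-2t,\,8,\,0)\ \text{ for $r$ even},\qquad|r|<g,
\]
as conjectured in \cite[Remark 5.14]{M2}. On the $r$th factor, $\beta^2-64$ has
order of nilpotency exactly $g-|r|$.
\end{thm}

\begin{proof}
The maps $\ev_r$ and $\ev_r\varsigma^{-1}$, taken modulo $q^g$, are supported at
distinct maximal ideals. So together they map $\tA[[t]]$ onto a product of copies
of $\Lambda[[q,t]]/q^g$. By Theorem \ref{thm:pairing} and Proposition
\ref{prop:polar}, $D_t$ is a sum of forms on these factors. On the factor $\ev_r$,
the form sends $a$ to the residue at $q=0$ of the top coefficient of
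$-4\lambda af_r\,dx$. Its radical is the ideal defining $\cH_r$. By (a) this gives
the decomposition of $M$, and $HFF^*_g$ is the product of the factors with $\e=1$.

The pole of $f_r$ in $q$ has order exactly $g-|r|$. For $r\neq0$ the highest pole
comes from the term $q^{|r|}\tau^g$ of the geometric series. For $r=0$ it comes
from $\tau^g$, whose coefficient at $q=0$ is a non-zero multiple of the $g$th
derivative of $(1+e^{-2t})^{-1}$. This gives the order of nilpotency, and shows
that $\cH_r\neq0$. Since $q$ and $\Gamma$ are nilpotent, the eigenvalues are read
off from \eqref{eq:ev} and $\varsigma$.
\end{proof}

By \cite[Theorem 1.1]{M3}, a four-manifold with $b^+>1$ containing an odd surface
of genus $g$ and square zero has finite type of order at most $g$. Theorem
\ref{thm:local} shows that no smaller power of $x^2-4$ vanishes in $HFF^*_g$.

\subsection{Comparison with Seiberg-Witten-Floer homology}
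For $0<|r|<g$, let $V_r$ be the Seiberg-Witten-Floer ring of $\Sigma\times S^1$
for the spin$^c$ structure with $c_1=2r\,\mathrm{P.D.}[S^1]$, and put $d=g-1-|r|$.
By \cite[\S1]{MW}, $\dim V_r=\dim H^*(\mathrm{Sym}^d\Sigma)$ and
\[
 V_r=\bigoplus_{k=0}^d\Lambda^k_0\otimes\C[\eta,\theta]/
 (\mathcal R_k,\theta\mathcal R_{k+1},\eta^{d+1},\theta^{d+1}).
\]
Here $\theta\in\Lambda^2$ is the intersection form and $\mathcal R_{d+1}=1$. For
$k\leq d$ put $e=\lfloor(d-k)/2\rfloor+1$. Then $\mathcal R_k=u_k-v_k$, where
\[
 u_k=\sum_i\frac{\binom{d-k-e+1}{i}}{i!\binom{g-k}{i}}\eta^{e-i}(-\theta)^i,\qquad
 v_k=\sum_i\frac{\binom{e+|r|}{i}}{i!\binom{g-k}{i}}\eta^{e+|r|-i}\theta^i .
\]

\begin{thm}
For $0<|r|<g$ there is an $\Sp$-equivariant isomorphism of $\C[[t]]$-algebras
$\cH_r\cong V_r[[t]]$. In particular, the corresponding local factor of $HF^*_g$
is isomorphic to $V_r$ as a ring.
\end{thm}

\begin{proof}
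Let $\epsilon$ be the sign of $r$. Choose $\eta$, a unit multiple of $q$ in
$\C[[q,t]]$, with $\eta^{|r|}=-q^{|r|}e^{-2\epsilon\lambda t}$. Multiply all the
$\psi_i$ by a square root of the unit $-2\epsilon\lambda\eta/(x^2-4)$, and let
$\theta$ be the intersection form in the new generators. Then $f_r$ for $r>0$, or
$1-f_r$ for $r<0$, equals
\[
 f=\bigl(1-\eta^{|r|}e^{\theta/\eta}\bigr)^{-1}.
\]
So $\cH_r=V[[t]]$, where $V$ is the quotient of $\Lambda[\eta]$ by the elements
$a$ for which $af$ has no pole.

Up to powers of $\eta$, the polynomials $v_k$ and $u_k$ are the numerator and
denominator of a Pad\'e approximant to $e^{\theta/\eta}$, of total degree $g-k$.
Thus $v_k\equiv u_k\eta^{|r|}e^{\theta/\eta}$ and $\mathcal R_kf\equiv u_k$ modulo
$\theta^{g-k+1}$. Moreover $f$ has no pole modulo $\theta^{|r|+1}$, and
$\eta^{d+1}f$ and $\theta^{d+1}f$ have no pole. Since
$\theta^{g-k+1}\Lambda_0^k=0$, all the relations of $V_r$ hold in $V$.

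It remains to bound $\dim V$ from below. Give $\eta$ degree $2$ and $\psi_i$
degree $1$, and consider the invariant form on $V$ sending $a$ to the coefficient
of $\eta^{-1}\theta^g/g!$ in $af$. It vanishes above degree $2d$ and sends
$\eta^{d-i}\theta^i$ to $g!/(g-i)!$. So in degree $2d$ it is integration over
$\mathrm{Sym}^d\Sigma$. Homogeneous lifts of a basis of
$H^*(\mathrm{Sym}^d\Sigma)$ then have a block triangular, invertible Gram matrix,
and $\dim V\geq\dim V_r$.
\end{proof}

\subsection{Donaldson series of four-manifolds with $b^+>1$}
Let $X$ be a closed four-manifold with $b^+>1$ and intersection form $Q$. It is of
finite type by \cite[Theorem 7.2]{M2}, so $D^w_X=D_++D_-$ with $x\mp2$ nilpotent
on $D_\pm$. The grading modulo $8$ determines $D_-$ from $D_+$. Let
$\Gamma:H_2(X)\to\Lambda^2H_1(X)$ be the transpose of the cup product; it sends the
class of a surface to the image of $\sum\psi_i\psi_{i+g}$.

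\begin{thm}
There are finitely many characteristic classes $K\in H^2(X;\Z)/\mathrm{torsion}$,
and linear forms $\ell_K$ on $\Lambda^*H_1(X)[[q]]$ vanishing on the multiples of
some power of $q$, such that
\[
 D_+(ae^h)=\sum_K\ell_K\Bigl(a\exp\bigl(\lambda\,K\cdot h+\tfrac12T\,Q(h)
 +U\,\Gamma(h)\bigr)\Bigr)
\]
for all $h\in H_2(X)$ and $a\in\Lambda^*H_1(X)[x]$. Here $x,\lambda,T,U$ are the
series of Section \ref{ss:q}.
\end{thm}

\begin{proof}
Let $\cG(h)$ be the form $a\mapsto D_+(ae^{h-TQ(h)/2-U\Gamma(h)})$. It is a power
series in $h$ with values in the dual of $\Lambda^*H_1(X)[[q]]/q^N$, for some $N$.
We must show that $\cG(h)=\sum e^{\lambda K\cdot h}\ell_K$.

Let $\Sigma\subset X$ have genus $g\geq1$, square $n>0$, and odd pairing with $w$.
Blow up $n$ points of $\Sigma$. The proper transform $\hat\Sigma=\Sigma-\sum E_i$
has square zero and meets $E_1$ once. By Theorem \ref{thm:local}, the product
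$\prod_{|r|<g}(\hat\Sigma-Tt-U\Gamma-2r\lambda)$ vanishes on the part of $M$ where
$x-2$ is nilpotent. Gluing along $\hat\Sigma\times S^1$, with $t=h\cdot\hat\Sigma$,
shows that the series $\hat\cG$ of the blow-up is killed by
$\prod_r(\partial_{\hat\Sigma}-2r\lambda)$. By the blow-up formula and
\eqref{eq:theta},
\[
 \hat\cG\Bigl(h+\sum u_iE_i\Bigr)
 =\cG(h)\prod_i\frac{\vartheta_+(\lambda u_i)}{\vartheta_+(0)} .
\]
Modulo $q^N$ the product is a finite sum of exponentials. Taking the coefficient
of $e^{\lambda(u_1+\dots+u_n)}$, we get
\[
 \prod_{|r|<g}\bigl(\lambda^{-1}\partial_\Sigma-2r-n\bigr)\cG=0 .
\]

Suppose that $w$ is odd on some integral class. Then finitely many such $\Sigma$
generate $H_2(X;\Z)$ modulo torsion. The operators $\lambda^{-1}\partial_\Sigma$
commute, and each satisfies on $\cG$ a polynomial with distinct integer roots
congruent to $\Sigma^2$ modulo $2$. Decomposing $\cG$ into common eigenvectors
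gives the required sum. For general $w$, apply this case to
$X\#\overline{\CP}{}^2$ with the class $w+E$. Its series is
$\cG(h)\vartheta_-(\lambda u)/\vartheta_+(0)$, and we take the coefficient of
$e^{\lambda u}$.
\end{proof}

\end{document}
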